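\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ADE}{\mathrm{ADE}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

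\begin{document}

\begin{abstract}
Let $X$ be a projective Calabi-Yau threefold whose singular locus is a smooth curve $\Sigma$ of genus at least two with split singularities of type $\ADE$. We show that the intermediate Jacobian fibration of the smoothings of $X$ extends to a proper and flat Lagrangian fibration over a full neighborhood of $X$ in its deformation space. Under a weighted rescaling of the base, this fibration degenerates to a finite quotient of the product of a constant torus fibration and the Hitchin system of $\Sigma$, with all its singular fibers. The main tool is a theorem which lifts deformations of the periods of a Hitchin system to deformations of its total space.
\end{abstract}

\title[Hitchin systems and compact Calabi-Yau threefolds]{Hitchin systems as limits of compact Calabi-Yau integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
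\tableofcontents

\section{Introduction}
Let $\Sigma$ be a compact Riemann surface of genus $g\geq 2$ with canonical bundle $K$. Let $G$ be a simple and simply-connected complex Lie group whose Dynkin diagram $\Delta$ is of type $\ADE$, and let $d_1\leq\dots\leq d_r$ be the degrees of its basic invariants. The generic fibers of the Hitchin system
\[
h:M=\mathcal{M}_{\mathrm H}(\Sigma,G)\to B=\bigoplus_{j=1}^rH^0(\Sigma,K^{d_j})
\]
are the homology intermediate Jacobians of quasi-projective Calabi-Yau threefolds $X_b$, $b\in B$ (\cite{DDD}, \cite{DDP}, \cite{Be1}, \cite{Be2}). These threefolds were introduced as linear approximations of \emph{compact} Calabi-Yau threefolds near a curve of singularities. Anderson, Heckman and Katz \cite{AHK} proposed that the Hitchin system itself emerges from the intermediate Jacobians of the compact threefolds. In their picture the nilpotent Higgs fields, or T-branes, are what remains of the intermediate Jacobian at the singular threefold. In this paper we construct a holomorphic symplectic variety which realizes this picture.

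Throughout, $X$ is a projective threefold with $H^1(X,\Oo_X)=0$ and a trivialization $\Omega$ of its dualizing sheaf. We assume that its singular locus is $\Sigma$ and that $X$ is a product of a disc and the $\Delta$-singularity near every point of $\Sigma$. We further assume that $\Sigma$ is \emph{split}, i.e.\ that the monodromy along $\Sigma$ acts trivially on $\Delta$. Examples are the general hypersurfaces of degree $8$ in $\mathbb P(1,1,2,2,2)$ and of degree $12$ in $\mathbb P(1,2,3,3,3)$, of type $\mathrm A_1$ and $\mathrm A_2$ respectively.

Let $S$ be the Kuranishi space of the pair $(X,\Omega)$ and $S^\circ\subset S$ the locus of smooth threefolds. By \cite{DM}, the intermediate Jacobians $J^2(X_t)$ form a Lagrangian fibration $(\J,\sigma)\to S^\circ$, the \emph{Donagi-Markman system}. Put $m=b_3(X)/2$.

\begin{thm}\label{t:main}
The germ $S$ is smooth, $S^\circ$ is dense, and there are coordinates which identify $S$ with a neighborhood of $0$ in $B\times\C^m$. There is a neighborhood $\Yb$ of $0$ in $B\times\C^m\times\C$, with coordinates $(b,q,\ep)$, and a proper flat morphism
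\[
\Jb\to\Yb
\]
of complex spaces with connected fibers, together with a Poisson bracket on $\Jb$ for which $\ep$ is a Casimir function, such that the following holds.
\begin{enumerate}[label=\roman*)]
\item For each fixed $\ep$, the slice $\Jb_\ep$ has symplectic singularities and $\Jb_\ep\to\Yb_\ep$ is a Lagrangian fibration.
\item For $\ep\neq0$, identify $\Yb_\ep$ with a neighborhood of $0$ in $S$ by
\begin{equation}\label{e:rho}
\rho_\ep(b_1,\dots,b_r,q)=(\ep^{2d_1}b_1,\dots,\ep^{2d_r}b_r,\ep^2q).
\end{equation}
Then the restriction of $\Jb_\ep$ to $S^\circ$ is the Donagi-Markman system $(\J,\ep^{-2}\sigma)$.
\item The slice $\Jb_0$ is the restriction to $\Yb_0$ of
\[
(M\times\C^m\times J')/D'\to B\times\C^m .
\]
Here $J'$ is a complex torus isogenous to $J^2(X)$, and $\C^m\times J'$ has a constant symplectic form. The finite group $D'$ acts on $J'$ by translations and on $M$ through $H^1(\Sigma,Z(G))$.
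\end{enumerate}
\end{thm}

Thus the Donagi-Markman system has a proper symplectic extension over all small deformations of $X$, smooth or not. The fiber over $X$ itself is a flat deformation of $(h^{-1}(0)\times J')/D'$, where $h^{-1}(0)$ is the global nilpotent cone. On the way we determine the limits of the Hodge structure and of the Weil-Petersson form $\omega_{WP}$. Denote by $B^\circ\subset B$ the locus of smooth cameral curves.

\begin{cor}\label{c:wp}
Let $t=\rho_\ep(b,q)$ and $\ep\to0$. Locally uniformly on $B^\circ\times\C^m$, with all derivatives,
\begin{enumerate}[label=\roman*)]
\item the Hodge structure $H^3(X_t,\Q)$ converges to $H^3(X,\Q)\oplus H^1(h^{-1}(b),\Q)(-1)$;
\item $|\ep|^{-4}\rho_\ep^*\omega_{WP}$ converges to the sum of the special K\"ahler form of the Hitchin base and the constant form defined by the Hodge metric on $H^{2,1}(X)$.
\end{enumerate}
\end{cor}

The corollary only requires an expansion of the periods. The difficulty in Theorem \ref{t:main} lies in the singular fibers. The tori $J^2(X_t)$ carry no polarization coming from geometry, and we have no moduli problem that would compactify them. We therefore go in the opposite direction and start from $M$. The compact geometry corrects the periods of the Hitchin system. By Griffiths transversality, this correction is governed by a $1$-form which is holomorphic across the discriminant. Our second main result, Theorem \ref{t:deform}, says that such a correction comes from a deformation of all of $M$. The space $\Jb$ is a quotient of a principal $\C^m$-bundle over this deformation.

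\subsection{Relation to other works}
We use the comparison of \cite{DDD}, \cite{DDP}, \cite{Be1}, \cite{Be2}, which builds on \cite{Sze}, as an input. It concerns the non-compact threefolds and the smooth fibers. The smoothness of $S$ goes back to \cite{Ran}, \cite{Gro}, and its dimension is the one found in \cite{KMP}. We include a proof along the lines of \cite{Nam} and \cite{Gro} because we also need a surjectivity statement. For a curve of $\mathrm A_1$-singularities, the appearance of a Hitchin fiber in the limit Hodge structure was shown in \cite{AHK}.

The model for our statement is the degeneration of the Mukai system of a K3 surface to a Hitchin system in \cite{DEL}, see also \cite{SS}. There both sides are moduli spaces of sheaves. The symplectic compactifications of intermediate Jacobian fibrations in \cite{LSV}, \cite{Sac} concern algebraic families of abelian varieties. The N\'eron models of \cite{Sch} exist for arbitrary intermediate Jacobians but are not proper in general. Two ideas in Section \ref{s:deform} have precedents. The contraction of a Hamiltonian vector field with a Chern class occurs as a Kodaira-Spencer class in the work on heat equations \cite{Wel}, \cite{Hit2}. Koll\'ar's torsion-freeness theorem was applied to Lagrangian fibrations in \cite{Mat}.

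We do not treat curves with non-trivial monodromy or with points where the singularity type jumps. In these cases \cite{DDP} expects non-simply-laced and meromorphic Hitchin systems respectively.

\subsection{Outline}
Section \ref{s:local} contains a lemma on charts along $\Sigma$ and the facts on Hitchin systems that we need. In Section \ref{s:cy} we construct the coordinates on $S$, expand the periods and prove Corollary \ref{c:wp}. Section \ref{s:deform} proves the deformation theorem and Section \ref{s:proof} deduces Theorem \ref{t:main}. Appendix \ref{a:fibers} treats Hitchin fibers in codimension one, and Appendix \ref{a:conv} gives a convergence criterion.

\section{Local preparations}\label{s:local}
\subsection{Curves of $\Delta$-singularities}
Let $\Gamma\subset SL(2,\C)$ be the finite subgroup of type $\Delta$. Write $\C^2/\Gamma=\{f=0\}\subset\C^3$ with $f=x_1^2+f_1(x_2,x_3)$, where $f_1=x_2^2+x_3^{r+1}$ in type $\mathrm A_r$. The weight $w_i$ of $x_i$ is its degree as a $\Gamma$-invariant polynomial, so that $f$ has weight $2d_r$. Choose monomials $g_1,\dots,g_r$ in $x_2,x_3$, of weights $2d_r-2d_j$ and with $g_r=1$, which form a basis of the Jacobi ring. The semi-universal deformation is given by
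\[
F_a=f+\sum_ja_jg_j=0 .
\]
The residue $\omega$ of $dx/F_a$ has weight $2$. Its periods identify the $a_j$ with basic invariants of the Weyl group (\cite{Slo}, \cite{Yam}).

The group of graded automorphisms of $\C^2/\Gamma$ has component group $\mathrm{Aut}(\Delta)$. Its identity component $\mathbf A$ is generated by the scaling and, in type $\mathrm A$, by a connected group of orthogonal transformations preserving each $F_a$. Hence $\mathbf A$ acts on the semi-universal deformation. If $A^*\omega=\chi(A)\omega$, then $A$ multiplies $a_j$ by $\chi(A)^{d_j}$.

Let $\X\to T$ be a deformation of $(X,\Omega)$. By versality, a neighborhood in $\X$ of a point of $\Sigma$ has the form
\[
\{F_{a(z,t)}(x)=0\}\subset\C\times\C^3\times T,\qquad a(z,0)=0 .
\]
We normalize $z$ such that the volume form is $\omega\wedge dz$ times a function which equals $1$ for $x=t=0$. We call $(z,x)$ a \emph{chart} and fix finitely many charts covering $\Sigma$. For $t=0$, a change of charts lifts to $\C\times\C^2$, so it preserves the filtration by the weight in $x$. Its leading term is a graded automorphism $A(z)$ of $\C^2/\Gamma$. Since $\Sigma$ is split, we may assume that $A(z)\in\mathbf A$. Our normalization gives $\chi(A)=dz/dz'$.

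\begin{lem}\label{l:charts}
Suppose that $\X$ is pulled back along a map to $T$ which depends on a variable $\ep$ and on further parameters, and which sends $\{\ep=0\}$ to $0$. Give $\ep$ a weight $\nu>0$, and give $z$ and the parameters the weight $0$. Assume that $a_j$ has only terms of weight $\geq2d_j$, in all charts and for all $j$. Then every change of charts satisfies
\[
x'=A(z)x+\text{terms of higher weight}.
\]
If $\bar a_j$ is the part of $a_j$ of weight $2d_j$, then the $\bar a_j\,dz^{d_j}$ glue to a section of $K^{d_j}$.
\end{lem}
\begin{proof}
After applying $A^{-1}$ to the second chart, we may assume $A=1$ and have to show $\bar a'=\bar a$. Reduce $x_i'-x_i$ modulo $F_a$ to a series of degree $\leq1$ in $x_1$. Its terms without $\ep$ have weight $>w_i$. Let $\nu'\geq\nu$ be the largest weight of $\ep$ for which some $x_i'-x_i$ has a term of weight $\leq w_i$, and put $\nu'=\nu$ if there is none. For the weight $\nu'$, the initial form of $x'$ is $x+\sum_{k\geq1}\ep^k\xi_k(x)$. We take $\bar a,\bar a'$ with respect to $\nu'$ as well. Passing to initial forms in $F_{a'}(x')\in(F_a)$ gives
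\[
F_{\bar a'}\Big(x+\sum\ep^k\xi_k\Big)\in(F_{\bar a}).
\]
Suppose that $k$ is minimal such that $\xi_k\neq0$ or the coefficient $c$ of $\ep^k$ in $\bar a'-\bar a$ is non-zero. Viewing $\xi_k$ as a vector field, we get $\xi_k(f)+\sum c_jg_j\in(f)$. Since the $g_j$ are independent in the Jacobi ring, $c=0$ and $\xi_k$ is a derivation of $\C[x]/(f)$ of negative weight. Such a derivation lifts to a constant $\Gamma$-invariant vector field on $\C^2$ and therefore vanishes. As $\xi_k$ is reduced modulo $f$, it is zero, a contradiction. Hence all $\xi_k$ vanish, $\nu'=\nu$ and $\bar a'=\bar a$.
\end{proof}

\subsection{Local threefolds and Hitchin systems}
For $b\in B$, the cocycle $A(z)$ glues the hypersurfaces $\{F_{b(z)}(x)=0\}$ to a threefold $\pi:X_b\to\Sigma$, and the forms $\omega\wedge dz$ glue to a volume form $\Omega_b$. For $b\in B^\circ$ this threefold is smooth (\cite{DDP}, \cite{Be2}). Let $n=\dim B$ and let $V$ be the local system on $B^\circ$ with fibers $H_3(X_b,\Z)/\text{torsion}$. It has rank $2n$ and its intersection form $\langle\,,\rangle$ is non-degenerate. We denote the dual form by the same symbol and put
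\[
V^*=\{v\in V_\Q\mid\langle v,V\rangle\subset\Z\},\qquad Z^0_\gamma(b)=\int_\gamma\Omega_b\quad(\gamma\in V).
\]
Let $s:B\to M$ be a Hitchin section. Applying the Hamiltonian flows of functions on $B$ to $s$ gives a map $e:T^*B\to M$. The finite group $\Theta=H^1(\Sigma,Z(G))$ acts on $M$ by symplectic automorphisms over $B$.

\begin{prop}\label{p:hitchin}
\begin{enumerate}[label=\roman*)]
\item $M$ has symplectic singularities, and $h$ is projective and flat with connected fibers. The section $s$ is Lagrangian and lies in the smooth locus of $h$.
\item The sheaves $R^ih_*\Oo_M$ are torsion-free.
\item The fibers of $h$ are integral outside a subset of codimension $\geq2$ in $B$.
\item After scaling the symplectic form of $M$ by a constant, $e$ induces a symplectic isomorphism $T^*B^\circ/dZ^0(V)\cong h^{-1}(B^\circ)$. It identifies $\Theta$ with the group $V^*/V$ of translations.
\item There is an $h$-ample line bundle $L$, pulled back from $M/\Theta$, whose class on the smooth fibers is a non-zero multiple of $\langle\,,\rangle$.
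\end{enumerate}
\end{prop}
\begin{proof}
The singularities of $M$ are determined in \cite{HSS}, using \cite{Sim}. In particular, $M$ is Cohen-Macaulay, so the equidimensional map $h$ is flat. For the remaining statements in i) see \cite{Hit1}, \cite{Fal}, \cite{Hit3}. Part ii) is Koll\'ar's theorem \cite{Kol}, applied to a resolution of $M$, since $M$ has rational singularities and trivial canonical class. Part iii) is proven in Appendix \ref{a:fibers}.

By \cite{DDP} and \cite{Be1}, the lattice $V^*=H^1(\Sigma,R^2\pi_*\Z)/\text{torsion}$ is the period lattice of the Hitchin system for the adjoint group, and $\Omega_b$ corresponds to the Seiberg-Witten differential. By \cite{DP}, the lattice for $G$ is its dual $V$. The neutral component of the moduli space for the adjoint group is $M/\Theta$. These references use special cocycles $A$. However, $\ker\chi$ is connected and acts trivially on the cohomology of the fibers of $\pi$. So the sheaf $R^2\pi_*\Z$, the intersection form and the periods do not depend on $A$. This gives iv).

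The determinant line bundle of the adjoint bundle is $h$-ample (\cite{Fal}). On the cameral curve, the adjoint bundle is filtered by trivial line bundles and the line bundles attached to the roots. By Grothendieck-Riemann-Roch, the class on a smooth fiber is therefore a multiple of the form defined by the Killing form and the cup product of the cameral curve. This is a multiple of $\langle\,,\rangle$. A power of the norm under $\Theta$ gives v).
\end{proof}

\begin{lem}\label{l:nodes}
Let $b$ be a general point of a divisor contained in $B-B^\circ$. Then there are classes $\gamma_1,\dots,\gamma_n$ in a nearby fiber of $V$ which span an isotropic subgroup of rank $n$ and are represented by compact cycles in the smooth locus of $X_b$. The functions $Z^0_{\gamma_i}$ are coordinates on $B$ near $b$.
\end{lem}
\begin{proof}
We first show that $X_b$ has at most nodes. Put $F=F_{b(z)}(x)$ in a chart. The evaluation $B\to\C^r$ at $z$ is onto, and a general $F_a$ is a Morse function. Hence the triples $(b,z,x)$ with $\pa_xF=0$ form a variety of dimension $n+1$, on which the Hessian in $x$ degenerates in codimension one. These conditions do not involve $b_r$, which enters $F$ additively. If $K^{d_r}$ separates $2$-jets, then $F=\pa_zF=0$ are two further independent conditions. Where the Hessian in $x$ is non-degenerate, the degeneracy of the full Hessian is a third one. So worse singularities than nodes occur only in codimension $\geq2$ in $B$.

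The bundle $K^{d_r}$ separates $2$-jets unless $\Delta=\mathrm A_1$ and $g=2$. In that case a worse singularity is a zero of $b$ of order $\geq3$. This forces $b$ to be the square of a differential with a double zero, which again is a condition of codimension $2$.

By quasi-homogeneity, the family $X_b$ is topologically trivial at infinity. The vanishing cycles of the nodes are disjoint, so we can choose the $\gamma_i$ orthogonal to them. Then the $\gamma_i$ are represented by cycles which avoid the Milnor balls. In particular, they are invariant under the local monodromy and their periods are holomorphic near $b$.

Complete the $\gamma_i$ to a symplectic basis of $V_\Q$ and let $\tau$ be the period matrix. Up to a constant, the lattice $dZ^0(V)$ has covolume $|\det(dZ^0_{\gamma_i})|^2\,|\det\operatorname{Im}\tau|$. Restrict to a disc with coordinate $t$ which meets $B-B^\circ$ only in its center $b$. There $\operatorname{Im}\tau$ is single-valued, harmonic and definite, hence $O(|\log|t||)$. If $\det(dZ^0_{\gamma_i})$ vanished at $b$, the covolume would tend to zero. But $e$ is injective near $0\in T^*_bB$, so the lattices contain no short vectors and the covolume is bounded below.
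\end{proof}

\section{Compact Calabi-Yau threefolds over Hitchin bases}\label{s:cy}
\subsection{The Kuranishi space}
The threefold $X$ is an orbifold, so its cohomology satisfies Poincar\'e duality and has a Hodge decomposition in terms of reflexive differentials (\cite{Ste}). The Gysin sequence and $[\Sigma]\neq0$ show that
\[
H:=H_3(X-\Sigma,\Q)\cong H_3(X,\Q).
\]
The cycles in $H$ persist in all small deformations. Their periods define a holomorphic map $S\to H^3(X,\C)$. Let $\Tc^1=\mathcal{E}xt^1(\Omega_X^1,\Oo_X)$. In a chart, its sections are of the form $\sum a_j(z)g_j$. It is filtered by weight, and the action of $\mathbf A$ shows that the associated graded sheaf is $\bigoplus_jK^{d_j}$, compare \cite{Be2}.

\begin{prop}\label{p:kur}
The germ $S$ is smooth of dimension $m+n$, and $T_0S\to H^0(X,\Tc^1)$ is onto. The differential of the periods over $H$ maps its kernel isomorphically to $F^2H^3(X)$.
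\end{prop}
\begin{proof}
We have $H^1(\Tc^1)=0$ and $h^0(\Tc^1)=n$. Since $X$ is a local complete intersection, there is an exact sequence
\[
0\to H^1(T_X)\to\Ext^1(\Omega_X^1,\Oo_X)\to H^0(\Tc^1)\to H^2(T_X)\to\Ext^2(\Omega^1_X,\Oo_X)\to0 .
\]
Contraction with $\Omega$ gives $h^2(T_X)=h^{2,2}=b_2(X)$. By Serre duality, the last term is dual to $H^1(\Omega_X^1)$. As $H^1(\Oo_X)=H^2(\Oo_X)=0$, the Chern classes of line bundles span a subspace of dimension $b_2(X)$ in $H^1(\Omega^1_X)$. Hence they span all of it, the last map is bijective, and the map to $H^0(\Tc^1)$ is onto.

Let $X_k$ be a deformation over $A_k=\C[\ep]/\ep^{k+1}$. Line bundles lift to $X_k$, so $H^1(\Omega^1_{X_k/A_k})\to H^1(\Omega_X^1)$ is onto. Therefore multiplication by $\ep$ embeds $H^2(\Omega^1_{X_{k-1}/A_{k-1}})$ into $H^2(\Omega^1_{X_k/A_k})$. By duality,
\[
\Ext^1(\Omega^1_{X_k/A_k},\Oo_{X_k})\to\Ext^1(\Omega^1_{X_{k-1}/A_{k-1}},\Oo_{X_{k-1}})
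\]
is onto. The $T^1$-lifting theorem (\cite{Kaw}) implies that $S$ is smooth. The kernel in question consists of the deformations of $(X,\Omega)$ as an orbifold. For these, Griffiths' formula for the derivative of the periods gives $\C\Omega\oplus H^1(T_X)\cong F^2H^3(X)$.
\end{proof}

Choose a symplectic basis of $H_\C$ such that the periods over its first half are coordinates on the Lagrangian subspace $F^2H^3(X)$. Let $q_1,\dots,q_m$ be these periods as functions on $S$, shifted to vanish at $0$. For each $j$ choose points $z_{j\mu}\in\Sigma$, each in a fixed chart, such that evaluation at these points is bijective on $H^0(K^{d_j})$. These evaluations are linear coordinates on $B$, which we number as $u_1,\dots,u_n$. The functions $a_j(z_{j\mu},t)$ thus define a map $S\to B$.

A section of $\Tc^1$ whose coefficients $a_j$ vanish at the $z_{j\mu}$ has vanishing leading term and is zero. By Proposition \ref{p:kur}, we have therefore obtained coordinates $S\to B\times\C^m$. Put
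\[
Y=B\times\C^m,\qquad Y^\circ=B^\circ\times\C^m,
\]
and identify $Y$ with $\{\ep=0\}\subset Y\times\C$. Formula (\ref{e:rho}) defines a map $\rho$ from a neighborhood of $Y$ to $S$.

\subsection{Periods}
We write $\pa_l=\pa/\pa u_l$. Let $Z$ be a holomorphic section of $\Hom(V,\C)$ on a neighborhood $\Ub$ of $Y^\circ$ in $Y\times\C$, with $Z(b,q,0)=Z^0(b)$. We call $Z$ an \emph{admissible deformation} of $Z^0$ if
\begin{enumerate}[label=(Z\arabic*)]
\item $\langle\pa_kZ,\pa_lZ\rangle=0$ for all $k,l$;
\item the functions $\beta_l=\langle\pa_\ep Z,\pa_lZ\rangle$ extend holomorphically to a neighborhood of $Y$;
\item for $b$ and $\gamma_i$ as in Lemma \ref{l:nodes}, the $Z_{\gamma_i}$ extend holomorphically to a neighborhood of $\{b\}\times\C^m\times\{0\}$.
\end{enumerate}

\begin{prop}\label{p:periods}
There is an admissible deformation $Z$ with the following properties. For $(b,q,\ep)\in\Ub$ with $\ep\neq0$ and $t=\rho(b,q,\ep)$, the threefold $X_t$ is smooth. The lattice $V$ embeds into $H_3(X_t,\Z)/\mathrm{torsion}$, and $H_3(X_t,\Q)$ is the orthogonal sum of $V_\Q$ and $H$. If $[\Omega]\in\Hom(H,\C)$ is extended by zero on $V$, then
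\begin{equation}\label{e:Pi}
\Pi:=\ep^{-2}([\Omega_t]-[\Omega])=Z+\Pi^H .
\end{equation}
Here $\Pi^H$ takes values in $\Hom(H,\C)$, is holomorphic near $Y$ and restricts on $Y$ to a linear isomorphism $\ell:\C^m\to F^2H^3(X)$, independent of $b$. Finally, the derivative of the periods gives $T_tS\cong F^2H^3(X_t)$ for all $t\in S^\circ$.
\end{prop}
\begin{proof}
Pull back the Kuranishi family along $\rho$, and let $\nu$ be the smallest weight of $\ep$ for which Lemma \ref{l:charts} applies. Then one of the sections $\bar a_j\,dz^{d_j}$ is non-zero. If $\nu>1$, this section vanishes at all $z_{j\mu}$, because $a_j(z_{j\mu})$ is divisible by $\ep^{2d_j}$. This is impossible. So the lemma applies with $\nu=1$, and the values at the $z_{j\mu}$ show that $\bar a_j=\ep^{2d_j}b_j$.

Substitute $x_i=\ep^{w_i}\tilde x_i$ in each chart and divide the equation by $\ep^{2d_r}$. By Lemma \ref{l:charts}, the equations and the changes of charts extend holomorphically to $\ep=0$. We obtain a family whose fiber over $(b,q,0)$ is $X_b$ and whose fibers for $\ep\neq0$ are neighborhoods of the former singular curve in $X_t$. The form $\ep^{-2}\Omega_t$ extends to this family and restricts to $\Omega_b$. Compact cycles in the smooth locus of $X_b$ move to the nearby fibers, and we define $Z$ by the periods of $\ep^{-2}\Omega_t$ over them. Then (Z3) holds by construction.

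A singular point of $X_t$ lies in a chart and is a singular point of the surface $z=\text{const}$, so its coordinates $\tilde x$ are bounded. Hence $X_t$ is smooth if $b\in B^\circ$ and $\ep$ is small. The maps from $V$ and $H$ to $H_3(X_t,\Q)$ preserve the intersection forms, which are non-degenerate. Their images are represented by disjoint cycles. So $b_3(X_t)\geq2(m+n)$. On the other hand, $T_tS\to F^2H^3(X_t)$ is onto for $t\in S^\circ$ by openness of versality. Thus equality holds and this map is bijective. The statement about $\Pi^H$ follows from Proposition \ref{p:kur}, since $2d_j\geq4$.

The derivatives of $[\Omega_t]$ span the Lagrangian subspace $F^2$, which contains $[\Omega_t]$. Hence $\langle\pa_k\Pi,\pa_l\Pi\rangle=0$. The first $m$ coordinates of $\Pi^H$ are the $q_i$, so the $\pa_l\Pi^H$ lie in a fixed Lagrangian subspace. This proves (Z1). Differentiating (\ref{e:Pi}) in $\ep$ gives
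\[
\langle\pa_\ep\Pi,\pa_l\Pi\rangle=-2\ep^{-1}\langle\Pi,\pa_l\Pi\rangle=2\ep^{-3}\langle[\Omega],\pa_l\Pi^H\rangle .
\]
Therefore
\[
\beta_l=2\ep^{-3}\langle[\Omega],\pa_l\Pi^H\rangle-\langle\pa_\ep\Pi^H,\pa_l\Pi^H\rangle .
\]
The right-hand side is meromorphic near $Y$ with at most a pole along $\ep=0$. It has no pole there because $\beta_l$ is holomorphic on $\Ub$. This proves (Z2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:wp}]
The space $F^3H^3(X_t)$ is spanned by $[\Omega]+\ep^2\Pi$, and $F^2H^3(X_t)$ by the derivatives of $\Pi$ in $u$ and $q$. At $\ep=0$ these derivatives span $dZ^0(T_bB)\oplus F^2H^3(X)$. With Proposition \ref{p:hitchin} iv), this gives i).

Let $(\,,)$ be the Hermitian form on $H^3$ defined by the cup product, normalized by $([\Omega],[\Omega])=1$. A potential of $\omega_{WP}$ is $-\log([\Omega_t],[\Omega_t])$. Up to pluriharmonic terms, its pullback is
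\[
|\ep|^4\big(-(\Pi,\Pi)+|(\Pi,[\Omega])|^2\big)+O(|\ep|^6).
\]
At $\ep=0$, the bracket is the sum of the special K\"ahler potential $-(Z^0,Z^0)$ and the squared Hodge norm of the $(2,1)$-part of $\ell(q)$.
\end{proof}

\section{Deformations of Hitchin systems}\label{s:deform}
In this section $Z$ is an arbitrary admissible deformation of $Z^0$. We write $T^*_{\Yb/\C}$ for the bundle of cotangent spaces of the slices $\ep=\text{const}$, and $X_\varphi=\{\varphi,\cdot\}$ for Hamiltonian vector fields.

\begin{thm}\label{t:deform}
There is a neighborhood $\Yb$ of $0$ in $Y\times\C$, a projective flat morphism $\Mc\to\Yb$ and a principal $\C^m$-bundle $\Nc\to\Mc$. The space $\Nc$ has a section over $\Yb$, an action of $\Theta$ over $\Yb$ and an invariant Poisson bracket with Casimir function $\ep$. They have the following properties.
\begin{enumerate}[label=\roman*)]
\item The slice $\ep=0$ of $\Nc$ is the restriction of $M\times T^*\C^m\to Y$.
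\item The map $\ep:\Nc\to\C$ is locally trivial on $\Nc$, and its fibers have symplectic singularities. Functions on $\Yb$ Poisson commute, and the flows of the $q_i$ give the action of $\C^m$.
\item Over a neighborhood of $Y^\circ\cap\Yb$ in $\Yb$, the flows applied to the section induce a symplectic isomorphism $T^*_{\Yb/\C}/dZ(V)\cong\Nc$. The group $\Theta=V^*/V$ acts by the translations $dZ(V^*)$.
\end{enumerate}
\end{thm}

We first construct $\Nc$ to all orders in $\ep$ and then prove convergence.

\subsection{Energy functions}
After shrinking $\Ub$, the differentials of the $Z_\gamma$ in the directions of $B$ form lattices. By (Z1), the quotient $P=(\Ub\times_BT^*B)/V$ is a family of abelian varieties, polarized by $\langle\,,\rangle$. Consider
\[
T^\circ=T^*\Ub/dZ(V),\qquad N^\circ=T^*_{\Ub/\C}/dZ(V).
\]
The symplectic manifold $T^\circ$ is a principal $\C^m\times\C$-bundle over $P$, with the action generated by $q$ and $\ep$. We have $N^\circ=T^\circ/\C$ and put $E^\circ=T^\circ/\C^m$. The group $\Theta$ acts on all these spaces by the translations $dZ(V^*)$.

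The lattice element $\gamma$ acts on the coefficient of $d\ep$ by adding $\pa_\ep Z_\gamma$. Hence, on a fiber $P_y$, the class of the principal $\C$-bundle $E^\circ\to P$ is the image of $\pa_\ep Z$ under
\[
\Hom(V,\C)=H^1(P_y,\C)\to H^1(P_y,\Oo).
\]
Contraction with the polarization identifies $T_b^*B$ with $H^1(P_y,\Oo)$. Its inverse maps the image of $\varphi\in\Hom(V,\C)$ to $\pm\sum_l\langle\varphi,\pa_lZ\rangle\,du_l$. By Proposition \ref{p:hitchin} v), there is therefore a constant $c$ such that
\begin{equation}\label{e:class}
[E^\circ]=X_\beta\,\lrcorner\,c_1(L),\qquad X_\beta:=c\sum_l\beta_lX_{u_l},
\end{equation}
as sections of the first direct image of $\Oo_P$.

A local trivialization of $E^\circ$ is the same as a function $\eta$ on $T^\circ$ with $\{\eta,q_i\}=0$ and $\{\eta,\ep\}=1$. The field $X_\eta$ descends to a Poisson vector field $v_\eta$ on $N^\circ$ with $v_\eta(\ep)=1$ and $v_\eta(q_i)=0$. The formula
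\[
\Phi_\eta(\varphi)=\sum_{j\geq0}\frac{\ep^j}{j!}\,(v_\eta^j\varphi)_{|\ep=0}
\]
locally identifies the completion of $N^\circ$ along $\ep=0$ with the trivial deformation of $N^\circ_{|\ep=0}$. It preserves the bracket and $q$, and it transforms $v_\eta$ into $\pa_\ep$. Modulo $\ep^{k+1}$, it depends only on $\eta$ modulo $\ep^k$. Any other trivialization is $\eta+\alpha$ with a function $\alpha$ on $P$. In the chart $\Phi_\eta$ we have
\begin{equation}\label{e:trans}
\Phi_{\eta+\alpha}(\varphi)=\sum_{j\geq0}\frac{\ep^j}{j!}\big((\pa_\ep+X_\alpha)^j\varphi\big)_{|\ep=0}.
\end{equation}

\subsection{The formal deformation}
A subscript $k$ denotes reduction modulo $\ep^{k+1}$. Put $M_0=M\times\C^m$ and $N_0=M\times T^*\C^m$. Since $Y$ is Stein, Proposition \ref{p:hitchin} ii) has the following consequence:
\begin{equation}\label{e:tf}
\text{a class in $H^i(M_0,\Oo)$ which vanishes locally over $Y^\circ$ is zero.}
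\end{equation}

\begin{prop}\label{p:formal}
There are compatible flat deformations $N_k$ of $N_0$ over $A_k$ which restrict to $N_k^\circ$ over $Y^\circ$ and have compatible local trivializations. The bracket, the actions of $\C^m$ and $\Theta$, the projection to $Y_k$ and the zero section extend to $N_k$. The line bundle $L$ lifts compatibly to line bundles $L_k$ on $M_k=N_k/\C^m$.
\end{prop}
\begin{proof}
We call an object over $Y^\circ$ \emph{regular} if it extends over $Y$. Such extensions are unique by flatness. Cover $M_0$ by $\Theta$-invariant Stein open sets $U_i$. Along with $N_k$, we construct an equivariant extension $E_k\to M_k$ of $E^\circ_k$ whose zero section is regular, and invariant trivializations $\eta_i$ of $E_k$ over $U_i$. All these are compatible in $k$, and the $\Phi_{\eta_i}$ are the asserted trivializations of $N_k$. For $k=0$ only Step 5 is needed. Let $k\geq1$ and assume that everything is constructed for $k-1$.

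\emph{Step 1: the space $N_k$.} The $\eta_i$ are known modulo $\ep^k$, so they define charts $\Phi_{\eta_i}$ of $N^\circ_k$. The differences $\eta_j-\eta_i$ are regular functions on $M_{k-1}$, and the bracket of $N_0$ is regular. By (\ref{e:trans}), the transition maps are regular modulo $\ep^{k+1}$. They preserve the bracket and $q$ and commute with $\C^m\times\Theta$. We use them to glue trivial deformations over the $U_i$ to $N_k$.

\emph{Step 2: the projection.} The coordinate $u_l$ is regular on $M_{k-1}$. The obstruction to lifting it to $M_k$ lies in $H^1(M_0,\Oo)$ and vanishes over $Y^\circ$. By (\ref{e:tf}), there is a lift $u_l'$. Over $Y^\circ$ we have $u_l'=u_l+\ep^k\psi_l$ with $\psi_l\in\Oo(Y^\circ)$, and we must show that $\psi_l$ extends to $Y$.

Let $b$ and $\gamma=\gamma_i$ be as in Lemma \ref{l:nodes}, and let $W\subset Y$ be a small ball around a point $(b,q)$. By (Z3), $Z_\gamma(u',q,\ep)$ is a function on $N_k$ over $W$. Over $W\cap Y^\circ$ it equals
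\[
Z_\gamma+\ep^k\psi,\qquad \psi=\sum_l\psi_l\,\pa_lZ^0_\gamma .
\]
Its Hamiltonian flow is complete, since it is so on $N_0$. The time-one flow of $Z_\gamma$ on $N^\circ$ is the identity. So we obtain an automorphism of $N_k$ over $W$ which equals $1+\ep^kX_\psi$ over $W\cap Y^\circ$. Hence $X_\psi$ is regular. The fields $X_{u_l},X_{q_j}$ are independent along the section, so $d\psi$ and then $\psi$ are holomorphic on $W$. The matrix $(\pa_lZ^0_{\gamma_i})$ is invertible at $b$, so the $\psi_l$ are holomorphic near $(b,q)$. By Hartogs' theorem they are holomorphic on $Y$. Thus the $u_l$ are regular. The resulting map $M_k\to Y_k$ is flat because $h$ is.

\emph{Step 3: the section.} Let $\zeta$ be the zero section of $T^\circ$. By induction, $\eta_i\circ\zeta$ is a regular function on the base modulo $\ep^k$. Hence $\eta'=\eta_i-\eta_i\circ\zeta$ defines another regular chart of $N_k$ near the section. The function $\eta'$ vanishes on the Lagrangian submanifold $\zeta$, so $v_{\eta'}$ is tangent to the zero section of $N^\circ$. This section is therefore constant in the chart $\Phi_{\eta'}$ and extends to a closed subspace of $N_k$ which is flat over $A_k$. It maps isomorphically to $Y_k$ because it does so modulo $\ep$.

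\emph{Step 4: the line bundle.} We lift $L$ as a line bundle on the quotient by $\Theta$. The obstruction lies in $H^2(M_0,\Oo)^\Theta$. It vanishes locally over $Y^\circ$ because $c_1(L)$ stays of type $(1,1)$ on $P$. By (\ref{e:tf}) it is zero.

\emph{Step 5: the bundle $E_k$.} By (Z2) and Step 2, $X_\beta$ is a regular invariant vector field on $M_k$. Its lifts to $L_k$ form an equivariant principal $\C$-bundle $E_k$ with class $X_\beta\lrcorner c_1(L_k)$. Choose a trivialization of $E_k$ along the section which lifts the one of $E_{k-1}$. By (\ref{e:class}), $E_k$ and $E_k^\circ$ are isomorphic locally over $Y^\circ$. Two isomorphisms differ by a function on the base. So there is a unique isomorphism over $Y^\circ$ which maps the chosen trivialization to the zero section. Its failure to be equivariant is a homomorphism from the finite group $\Theta$ to $\Oo(Y^\circ_k)$, hence zero. Finally, we lift $\eta_i$ to $E_k$ on the Stein set $U_i$ and average over $\Theta$.
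\end{proof}

\subsection{Convergence}\label{ss:conv}
Let $R$ be the analytic local ring of $Y\times\C$ at $0$ and $\hat R$ its $\ep$-adic completion. The line bundle $L_k$ is relatively ample, so $M_k$ defines a projective flat scheme over $R/\ep^{k+1}$. By Grothendieck's existence theorem, we obtain a projective flat scheme $\hat M$ over $\hat R$ with a $\mathbb G_a^m$-torsor $\hat N\to\hat M$. The line bundle, the section and the action of $\Theta$ algebraize as well. So do the commuting $\mathbb G_a^m$-invariant vector fields $X_{u_l}$ on $\hat N$, which are $\hat R$-linear. We forget the bracket for the moment, since it is not $\hat R$-linear.

Consider triples consisting of a polarized abelian variety of dimension $n$, an extension of it by $\mathbb G_a^m$, and a basis of the Lie algebra of the extension which contains the standard basis of $\operatorname{Lie}\mathbb G_a^m$. Such triples have no automorphisms. If the degree of the polarization is fixed, they have a quasi-projective fine moduli scheme $\mathcal F$. Indeed, after adding a level structure the moduli problem is affine over a quasi-projective moduli space of abelian varieties, and the finite level group acts freely.

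Let $\mathcal F_0\subset\mathcal F$ be an affine open set containing the point defined by the generic fiber of $N_0\to Y$. For some $\delta_1\in\hat R-(\ep)$, the family $\hat N$ is classified by a morphism $\operatorname{Spec}\hat R[1/\delta_1]\to\mathcal F_0$. On the other hand, $N^\circ$ is classified by a holomorphic map $\Ub\to\mathcal F$. By Proposition \ref{p:formal}, the two maps have the same expansion in $\ep$. Lemma \ref{l:conv} shows that the coordinates of $\mathcal F_0$ pull back to elements of $\Frac R$. They have no pole along $\ep=0$. So there is $\delta_2\in R-(\ep)$ and a triple $\mathcal E$ over $R[1/\delta_2]$ with
\begin{equation}\label{e:iso}
\hat N\cong\mathcal E\quad\text{over }\hat R[1/\delta],\qquad\delta=\delta_1\delta_2 .
\end{equation}
Moreover, $\mathcal E\cong N^\circ$ near the general point of $Y$.

The ring $R$ is excellent, so $\hat R$ is a filtered colimit of smooth $R$-algebras by Popescu's theorem \cite{Pop}. The flat projective scheme $\hat M$, the data listed above, the element $\delta_1$ and the isomorphism (\ref{e:iso}) are of finite presentation. They descend to a smooth $R$-algebra $R'\to\hat R$. Since $R$ is henselian, the induced map $R'\to\hat R/\ep=R/\ep$ lifts to $R'\to R$. Base change along this lift gives
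\[
\Nc\to\Mc\to\Yb
\]
over a small ball $\Yb$, with a section, vector fields and an action of $\Theta$. Modulo $\ep$ these are the original data. Outside a hypersurface $\{\delta=0\}$, with $\delta\in R-(\ep)$, we have $\Nc\cong\mathcal E$.

\subsection{The symplectic structure}
\begin{proof}[Proof of Theorem \ref{t:deform}]
We use the family just constructed and shrink $\Yb$ whenever necessary. The vector fields $X_{u_l}$ and the generators of $\C^m$ commute and are complete. They form a frame of the fibers along the section. Applying their flows to the section gives an \'etale map
\[
e:T^*_{\Yb/\C}\to\Nc .
\]
The preimage of the section is \'etale over $\Yb$, and it is a local system over $\{\delta\neq0\}$. Near the general point of $Y$, and hence near every point of $Y^\circ$, it equals $dZ(V)$. By analytic continuation, all its local sections are closed along the slices. Therefore the canonical symplectic form descends to the open image $\Nc^\sharp$ of $e$. Near $Y^\circ$, the group $\Theta$ acts by translations by torsion sections, which are determined by their values at $\ep=0$. This gives iii).

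The locus of non-integral fibers of $\Mc\to\Yb$ is closed and analytic. By Proposition \ref{p:hitchin} iii) it has codimension $\geq2$ in the slice $\ep=0$, and hence in every slice. In an integral fiber of $\Nc$, the smooth points at which the vector fields form a frame constitute a connected Zariski-open set. All orbits in it are open, so it is the fiber of $\Nc^\sharp$. Over $\{\delta\neq0\}$ we have $\Nc^\sharp=\Nc$. Thus $\Nc-\Nc^\sharp$ is contained in an analytic subset which has codimension $\geq2$ in every slice.

The reduction of $\Nc$ modulo $\ep^{k+1}$ and $N_k$ are Cohen-Macaulay and agree over $Y^\circ$. Both receive an \'etale map $e$ whose image has a complement of codimension $\geq2$. In both, a function over $Y^\circ$ is therefore regular if and only if its pullback under $e$ is regular. So the two spaces coincide. By Proposition \ref{p:formal}, the map $\ep:\Nc\to\C$ is formally trivial at every point with $\ep=0$. By Artin's approximation theorem \cite{Art}, it is trivial near these points. Since $\Mc\to\Yb$ is proper, it is locally trivial after shrinking $\Yb$.

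In particular, $\Nc$ is normal and its slices have rational singularities. The bracket extends from $\Nc^\sharp$ to $\Nc$, and the form extends to a symplectic form on the smooth locus of each slice. By \cite{KS}, it extends to a resolution, so the slices have symplectic singularities. The remaining assertions hold on $\Nc^\sharp$ by construction.
\end{proof}

\begin{rem}
The proof uses nothing about $h:M\to B$ beyond Proposition \ref{p:hitchin} and the existence of the invariant period coordinates of Lemma \ref{l:nodes}.
\end{rem}

\section{Compact Calabi-Yau threefolds and Hitchin systems}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{t:main}]
The statements on $S$ were proven in Section \ref{s:cy}. Apply Theorem \ref{t:deform} to the admissible deformation $Z$ of Proposition \ref{p:periods}. It remains to divide $\Nc$ by the cycles that do not lie in $V$.

\emph{The group.} For $\gamma\in H_\R$, the period $\Pi_\gamma=\Pi^H_\gamma$ is holomorphic on all of $\Yb$. The time-one flows of these functions define a Poisson action of $H_\R$ on $\Nc$ over $\Yb$, which commutes with $\C^m$ and $\Theta$. At $\ep=0$, the function $\Pi_\gamma$ is a linear form $\ell_\gamma$ in $q$. So $\gamma$ acts on $M\times T^*\C^m$ by translation by $\ell_\gamma$. The map $\gamma\mapsto\ell_\gamma$ is an $\R$-linear isomorphism $H_\R\cong(F^2H^3(X))^*$.

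Let $\Lambda$ be the local system $H_3(X_t,\Z)/\text{torsion}$. Fix a point $y_1\in\Yb$ with $\ep\neq0$ near which Theorem \ref{t:deform} iii) and Proposition \ref{p:periods} hold. At this point $V\subset\Lambda\subset V^*\oplus H$. Put
\[
D=\Lambda/V\subset\Theta\times H,\qquad D''=D\cap H,\qquad\Jb=\Nc/D .
\]
Then $D''$ is a lattice in $H_\R$ and has finite index in $D$.

\emph{Properness.} By a partition of unity, choose a smooth $\C^m$-equivariant and $\Theta$-invariant map $\xi:\Nc\to\C^m$, where we identify the structure group with $(F^2H^3(X))^*$. The derivative of $\xi$ along $X_{\Pi_\gamma}$ is a continuous function on $\Mc$ and is $\R$-linear in $\gamma$. On the fiber over $0$ it equals $\ell_\gamma$. Since $\Mc\to\Yb$ is proper, we can shrink $\Yb$ such that it differs from $\ell_\gamma$ by at most $\frac12|\ell_\gamma|$ everywhere. Integration gives
\[
|\xi(\gamma\cdot p)-\xi(p)-\ell_\gamma|\leq\tfrac12|\ell_\gamma|,\qquad p\in\Nc,\ \gamma\in H_\R .
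\]
Hence $D$ acts properly discontinuously. There is a constant $C$ such that for every $p$ some $\gamma\in D''$ satisfies $|\xi(p)+\ell_\gamma|\leq C$. Then $|\xi(\gamma\cdot p)|\leq\frac12|\xi(p)|+\frac32C$. By iteration, every orbit meets $\{|\xi|\leq4C\}$, which is proper over $\Yb$. Thus $\Jb\to\Yb$ is proper.

Locally, $\Jb$ is the quotient of $\Nc$ by a finite group of Poisson automorphisms over $\Yb$. So it is normal and flat over $\Yb$, its formation commutes with restriction to slices, and the slices have symplectic singularities (\cite{Bea}). The fibers are connected and have half the dimension of a slice, and functions on $\Yb$ Poisson commute. This proves i). Statement iii) holds with $J'=(F^2H^3(X))^*/D''$ and $D'=D/D''$.

\emph{The smooth threefolds.} Let $\Yb^\circ=\rho^{-1}(S^\circ)\cap\Yb$. This is the complement of a proper analytic subset containing $\{\ep=0\}$, so it is connected. The Donagi-Markman system is the quotient of $T^*S^\circ\cong(F^2H^3)^*$ by the differentials of the periods over $\Lambda$, with the canonical symplectic form (\cite{DM}). By (\ref{e:Pi}), multiplication of covectors by $\ep^2$ therefore gives an isomorphism
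\[
T^*_{\Yb^\circ/\C}/d\Pi(\Lambda)\cong(\rho^*\J,\ep^{-2}\sigma).
\]
Consider the map $\bar e:T^*_{\Yb^\circ/\C}\to\Jb$ induced by $e$. By the definition of $D$, it induces a symplectic isomorphism $\rho^*\J\cong\Jb$ near $y_1$. In particular, it maps $d\Pi(\Lambda)$ to the section near $y_1$. By analytic continuation it does so over all of $\Yb^\circ$. Since $\bar e$ is equivariant for the flows, it factors through a morphism
\[
\rho^*\J\to\Jb_{|\Yb^\circ}.
\]
This morphism is proper, has discrete fibers, and is an isomorphism over a neighborhood of $y_1$. Its target is connected and normal. So it is an isomorphism, and it is symplectic by analytic continuation. This proves ii).
\end{proof}

\appendix

\section{Hitchin fibers in codimension one}\label{a:fibers}
We prove Proposition \ref{p:hitchin} iii). The fibers of $h$ are Cohen-Macaulay and are smooth at the section, so it suffices to show irreducibility.

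The discriminant is a monic polynomial in $b_r$. Hence it vanishes identically on $\Sigma$ only for $b$ in a subset of codimension $\geq h^0(K^{d_r})\geq3$. For all other $b$ we use two results of \cite{Ngo}, which rest on cameral covers and affine Springer fibers and do not depend on the twisting line bundle.
\begin{enumerate}[label=\alph*)]
\item The regular Higgs bundles are dense in the fiber over $b$ of the Hitchin stack, and they form a torsor for a Picard stack $\mathcal P_b$ (Sections 4.3 and 4.16).
\item If $\mathcal P_b$ is disconnected and $G$ is simply-connected, then $b$ lies in the image of the Hitchin base of one of finitely many proper endoscopic groups $G'$ over $\Sigma$ (Sections 4.10 and 6.3).
\end{enumerate}
If $\mathcal P_b$ is connected, then $h^{-1}(b)$ is irreducible by a). Let $z$ be the dimension of the center of $G'$. By Riemann-Roch, the Hitchin base of $G'$ has dimension at most $(g-1)\dim G'+z$. So its image has codimension at least
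\[
(g-1)(\dim G-\dim G')-z .
\]
The number $\dim G-\dim G'$ of missing roots is at least $2\max(1,z)$. It is at least $4$ if $z=1$ and $r\geq2$. Thus the codimension is at least $2$, unless $G=SL(2,\C)$, $g=2$ and $G'$ is the split torus.

In this last case, the general point of the image corresponds to Higgs fields with eigenvalues $\pm\lambda$, where $\lambda\in H^0(K)$ has two simple zeros. The components of the regular locus are indexed by the degrees of the two eigenline subbundles, whose sum is $-2$. Semistability leaves the degrees $(-1,-1)$, $(0,-2)$ and $(-2,0)$. The last two components map to the locus of decomposable Higgs bundles in $h^{-1}(b)$, which has dimension $2$. As $h^{-1}(b)$ has pure dimension $3$, it is irreducible. \qed

\section{A convergence criterion}\label{a:conv}
The following lemma is a variant of Levi's extension theorem. We keep the notation of Section \ref{ss:conv}.

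\begin{lem}\label{l:conv}
Let $\varphi\in\hat R[1/\delta_1]$ with $\delta_1\notin(\ep)$. Suppose that there is a ball around $0$ in $Y$ and a hypersurface $\mathcal D$ in it such that $\varphi$ is the expansion in $\ep$ of a holomorphic function, defined near the complement of $\mathcal D$ in $Y\times\C$. Then $\varphi\in\Frac R$.
\end{lem}
\begin{proof}
Choose coordinates $(y_1,y')$ on $Y$ such that the $y_1$-axis is contained neither in $\mathcal D$ nor in the zero set of $\delta_1$ modulo $\ep$. Choose $\varrho>0$ such that the disc $|y_1|\leq\varrho$ in this axis meets $\mathcal D$ at most in $0$. Put $R_1=\C\{y',\ep\}$ and let $\hat R_1$ be its $\ep$-adic completion. On the circle $|y_1|=\varrho$, the function $\varphi$ has a Laurent expansion in $y_1$ with coefficients in $R_1$.

By Weierstrass division, $\hat R/(\delta_1)$ is finite over $\hat R_1$. So there is a non-zero polynomial $p\in\hat R_1[y_1]$ with $p\varphi\in\hat R$. Each coefficient of $p\varphi$ with respect to $\ep$ is holomorphic near $0$ and away from $\mathcal D$. For small $y'$ it is therefore holomorphic on the whole disc. Thus the negative Laurent coefficients of $p\varphi$ vanish.

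This is a system of linear equations for the finitely many coefficients of $p$, and it is defined over $R_1$. Having a non-zero solution over $\Frac\hat R_1$, it has one over $R_1$. For the corresponding $p\in R_1[y_1]$, the function $p\varphi$ extends holomorphically from the circle to the disc. Hence $p\varphi\in R$.
\end{proof}

\end{document}
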